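\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Optimal comparison of weak and strong moments]{Low rank matrices and
optimal comparison of weak and strong moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $p\geq2$ the $p$th strong moment of a random vector in an
$n$-dimensional normed space is at most $2\sqrt{(n+p)/p}$ times its weak moment,
and that the factor $2$ is best possible. We also answer the question of
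Lata{\l}a and Nayar whether the Euclidean space has the largest $p$-summing
constant. In every dimension $n\geq2$ this fails if $p$ is not an even integer.
It holds for $p=4$ and $p=6$, and for all $p\geq2$ it holds up to the optimal
factor $3^{1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

The moments of a norm of a random vector are often hard to estimate, while the
moments of its one-dimensional marginals are accessible. It is therefore useful
to know how far apart the two can be.

For a random vector $X$ in a real normed space $(\R^n,\|\cdot\|)$, the $p$th
\emph{strong moment} is $(\E\|X\|^p)^{1/p}$ and the $p$th \emph{weak moment} is
$\sup_{\|t\|_*\leq1}(\E|\scal tX|^p)^{1/p}$. For log-concave vectors the strong
moment is bounded by $\E\|X\|$ plus a universal multiple of the weak one, as
Zhang \cite{Zh} has recently shown. Here we assume nothing about $X$. Let
$C_{n,p}$ be the least constant such that
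\begin{equation}\label{eq:def}
\Big(\E\sup_{t\in T}|\scal tX|^p\Big)^{1/p}\leq
C_{n,p}\sup_{t\in T}\big(\E|\scal tX|^p\big)^{1/p}
\end{equation}
for all random vectors $X$ in $\R^n$ and all nonempty sets $T\subset\R^n$.
Rotationally invariant vectors show that
\[
C_{n,p}\geq H_{n,p}:=(\E|U_1|^p)^{-1/p},
\]
where $U$ is uniform on the Euclidean sphere $S^{n-1}$. Solving a problem from
\cite{La}, Lata{\l}a and Nayar \cite{LN} proved that
\[
C_{n,p}\leq2\sqrt e\,\sqrt{\frac{n+p}p}\qquad\text{for }p\geq2,
\]
which matches $H_{n,p}$ up to a universal factor. They asked whether in fact
$C_{n,p}=H_{n,p}$. We know of no later improvement of their bound. Our main
result gives the best constant in it.

\begin{thm}\label{thm:main}
For every random vector $X$ in $\R^n$, every nonempty $T\subset\R^n$ and
every $p\geq2$,
\[
\Big(\E\sup_{t\in T}|\scal tX|^p\Big)^{1/p}\leq
\sqrt{\frac{4n}p+\sqrt3}\ \sup_{t\in T}\big(\E|\scal tX|^p\big)^{1/p}.
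\]
In particular
\[
C_{n,p}\leq2\sqrt{\frac{n+p}p},
\]
and here $2$ cannot be replaced by a smaller universal constant.
\end{thm}

The answer to the question from \cite{LN} depends on $p$.

\begin{thm}\label{thm:hilbert}
Let $n\geq2$ and $p\geq2$.
\begin{itemize}
\item[(i)] If $p$ is not an even integer, then $C_{n,p}>H_{n,p}$.
\item[(ii)] If $p\in\{2,4,6\}$, then $C_{n,p}=H_{n,p}$. Explicitly,
\[
C_{n,2}^2=n,\qquad C_{n,4}^4=\frac{n(n+2)}3,\qquad
C_{n,6}^6=\frac{n(n+2)(n+4)}{15}.
\]
\item[(iii)] Always $C_{n,p}\leq3^{1/4}H_{n,p}$, and $3^{1/4}$ cannot be
replaced by a smaller universal constant.
\end{itemize}
\end{thm}

The case $p=2$ is classical. We do not decide whether $C_{n,p}=H_{n,p}$ for even
$p\geq8$. For $p$ between $2$ and $4$ we obtain a bound which is exact in
several dimensions.

\begin{thm}\label{thm:24}
Let $n\geq2$, $2\leq p\leq4$ and $d=n(n+1)/2$. Then
\[
C_{n,p}\leq\Big(\frac1d+\Big(1-\frac1d\Big)(n+2)^{-p/2}\Big)^{-1/p}.
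\]
Equality holds if $\R^n$ contains $d$ unit vectors with pairwise scalar products
$\pm(n+2)^{-1/2}$, in particular for $n=2,3,7,23$.
\end{thm}

As in \cite{LN}, the proofs apply polynomials entrywise to a matrix of low rank.
Comparing the trace and the rank of the resulting matrix is a method of Alon
\cite{Al}, related to the Welch bound \cite{We}. We supplement it in two ways.
For small $p$ we show that Hadamard powers must have a few large singular
values. This extends to non-symmetric matrices some energy bounds known for Gram
matrices, due to Sidelnikov \cite{Si} for $p=4,6$ and to Bilyk, Glazyrin, Matzke,
Park and Vlasiuk \cite{BGMPV} for $2<p<4$. For large $p$ we replace the power of
degree $p/2$ by the Chebyshev polynomial of degree about $p/3$. Barvinok
\cite{Ba2} combined Chebyshev polynomials with tensor powers in the
approximation of convex bodies by polytopes. The lower bounds use known
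configurations on the sphere.

\begin{rem}
The argument in \cite{LN} actually gives
$C_{n,p}\leq\binom{n+m-1}m^{1/(2m)}$ for integers $1\leq m\leq p/2$. The same
quantity appears in the earlier paper \cite{Ba1}. When $1\ll p\ll n$, the best of
these bounds is asymptotic to $\sqrt{2e}\sqrt{n/p}\sim\sqrt2H_{n,p}$, so it yields
neither of the constants $2$ and $3^{1/4}$. For fixed $n$ and $p\to\infty$ it
tends to $1$, and in that regime it remains better than Theorem \ref{thm:main}.
\end{rem}

\begin{rem}
The simplest counterexample to $C_{n,p}=H_{n,p}$ is given by the three diagonals
of a regular hexagon. They realize $C_{2,3}^3=12/5$, whereas
$H_{2,3}^3=3\pi/4<2.36$.
\end{rem}

\begin{rem}
The constants $2$ and $3^{1/4}$ are approached by letting first $n\to\infty$
along powers of $4$ and then $p\uparrow4$. We shall see that
$\limsup_nC_{n,p}/\sqrt n=1$ for $2\leq p<4$. At $p=4$ this limit drops to
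$3^{-1/4}$, by Theorem \ref{thm:hilbert}(ii).
\end{rem}

The three theorems are proved in Section \ref{sec:proof}. Section \ref{sec:app}
contains consequences for summing operators and for polynomial approximation of
norms. In Section \ref{sec:open} we discuss what remains open.

\section{Proof of the main results}\label{sec:proof}

Since $C_{1,p}=H_{1,p}=1$, we assume that $n\geq2$. For a real random variable
$a$ we write $\|a\|_p=(\E|a|^p)^{1/p}$. We call $a$ \emph{admissible} if
$a=a_{IJ}$, where
\begin{itemize}
\item $(a_{ij})_{i,j\leq N}$ is a real matrix of rank at most $n$ with
$a_{ii}=1$ and $|a_{ij}|\leq1$,
\item $I,J$ are independent random indices with a common law $(w_i)_{i\leq N}$.
\end{itemize}
The matrix need not be symmetric. The first lemma reduces our problem to such
variables.

\begin{lem}\label{lem:red}
Let $p\geq2$.
\begin{itemize}
\item[(i)] If $\|a\|_p^{-1}\leq C$ for every admissible $a$, then
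$C_{n,p}\leq C$.
\item[(ii)] If $V,V'$ are independent identically distributed random vectors in
$S^{n-1}$, then $C_{n,p}\geq\|\scal V{V'}\|_p^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that the supremum on the right of \eqref{eq:def} is finite.
By separability and monotone convergence it suffices to treat finite $T$. After
projecting $X$ onto the span of $T$ we have $\E|X|^p<\infty$. By approximation in
$L_p$ we may then assume that $X$ takes finitely many values $y_j$, with
probabilities $q_j$.

Put $r_j=\max_{t\in T}|\scal t{y_j}|$ and $M=\sum_jq_jr_j^p$. We may assume that
$M>0$, and we discard the indices with $r_j=0$. Choose $t_j\in T\cup(-T)$ with
$\scal{t_j}{y_j}=r_j$ and set
\[
a_{ij}=\frac{\scal{t_i}{y_j}}{r_j},\qquad w_j=\frac{q_jr_j^p}M.
\]
These data define an admissible variable $a$, and
\[
M\,\E|a|^p=\sum_iw_i\,\E|\scal{t_i}X|^p\leq\sup_{t\in T}\E|\scal tX|^p.
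\]
Since $M=\E\sup_{t\in T}|\scal tX|^p$, the claim follows.

(ii) By uniform approximation we may assume that $V$ takes finitely many values
$u_j$. Let $w$ minimize $\mathcal E(w)=\sum_{i,j}w_iw_j|\scal{u_i}{u_j}|^p$ among
probability vectors. The partial derivatives of $\mathcal E$ at $w$ coincide for
all indices in the support of $w$. Hence
$\sum_jw_j|\scal{u_i}{u_j}|^p=\mathcal E(w)$ whenever $w_i>0$. Take
$T=\{u_i\colon w_i>0\}$ and let $X=u_j$ with probability $w_j$. Then
\eqref{eq:def} reads $1\leq C_{n,p}\,\mathcal E(w)^{1/p}$, and
$\mathcal E(w)\leq\E|\scal V{V'}|^p$.
\end{proof}

Fix an admissible $a$. For a real polynomial $h$ consider the matrix
\[
B_h=\big(\sqrt{w_iw_j}\,h(a_{ij})\big)_{i,j\leq N},
\]
and write $B_k$ when $h(z)=z^k$. For the Hilbert--Schmidt scalar product we have
\[
\tr B_h=h(1),\qquad\scal{B_f}{B_h}_{\HS}=\E f(a)h(a).
\]
Factor $a_{ij}=\scal{t_i}{x_j}$ with $t_i,x_j\in\R^n$. The $i$th row of
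$(h(a_{ij}))$ lists the values of the polynomial $x\mapsto h(\scal{t_i}x)$ at the
points $x_j$. Counting polynomials in $n$ variables, we get
\[
\rk B_k\leq d_k:=\binom{n+k-1}k,\qquad
\rk B_h\leq\binom{n+k}k\quad\text{if }\deg h\leq k.
\]
The absolute value of the trace is at most the sum of the singular values, so
the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trace}
h(1)^2\leq\rk B_h\cdot\E h(a)^2.
\end{equation}
This can be improved if some singular values are known to be large.

\begin{lem}\label{lem:sing}
Let $1\leq r<d$ be integers and let $1/d\leq\beta\leq1/r$. Let $B$ be a square
matrix with $\tr B=1$ and $\rk B\leq d$. If $\|BP\|_{\HS}^2\geq r\beta^2$ for some
orthogonal projection $P$ of rank at most $r$, then
\[
\|B\|_{\HS}^2\geq r\beta^2+\frac{(1-r\beta)^2}{d-r}.
\]
\end{lem}

\begin{proof}
Let $s_1\geq\ldots\geq s_d\geq0$ be the singular values of $B$, padded with zeros
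if necessary. Define $\gamma\geq0$ by $r\gamma^2=s_1^2+\ldots+s_r^2$. Since
$\|BP\|_{\HS}^2=\tr(PB^TB)\leq s_1^2+\ldots+s_r^2$, we have $\gamma\geq\beta$.
Moreover $1\leq\sum_is_i\leq r\gamma+\sum_{i>r}s_i$. Therefore
\[
\|B\|_{\HS}^2\geq r\gamma^2+\frac{(1-r\gamma)_+^2}{d-r}.
\]
The right-hand side is nondecreasing for $\gamma\geq1/d$, because for
$\gamma<1/r$ its derivative equals $2r(d\gamma-1)/(d-r)$.
\end{proof}

Recall that for positive integers $m$
\begin{equation}\label{eq:H}
H_{n,2m}^{2m}=\frac{n(n+2)\cdots(n+2m-2)}{(2m-1)!!}.
\end{equation}
All our upper bounds come from the next proposition, which we prove in three
steps.

\begin{prop}\label{prop:key}
Every admissible variable $a$ satisfies
\begin{itemize}
\item[(a)] $\|a\|_p^{-1}\leq H_{n,p}$ for $p=2,4,6$,
\item[(b)] $\E|a|^p\geq\frac1{d_2}+\big(1-\frac1{d_2}\big)(n+2)^{-p/2}$ for
$2\leq p\leq4$,
\item[(c)] $\displaystyle\|a\|_{3k}^{-2}\leq\sqrt3+\frac{4(n-1)}{3(k+1)}$ for
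$k=3,4,\ldots$
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $\mu_k=\E a^k$. Inequality \eqref{eq:trace} for $B_1$ gives
$\mu_2\geq1/n$, which is the case $p=2$.

For $p=4$ let $P$ be the projection onto the unit vector $u=(\sqrt{w_i})_i$. Then
$\|B_2P\|_{\HS}=|B_2u|\geq\scal{B_2u}u=\mu_2$, and $1/d_2\leq\mu_2\leq1$. Apply
Lemma \ref{lem:sing} with $r=1$, $d=d_2$ and $\beta=\mu_2$. As
$d_2-1=(n-1)(n+2)/2$, we obtain
\begin{equation}\label{eq:four}
\mu_4\geq\mu_2^2+\frac{2(1-\mu_2)^2}{(n-1)(n+2)}\geq\frac{1+2n\mu_2}{n(n+2)}.
\end{equation}
In the last step a convex function of $\mu_2$ was replaced by its tangent at
$1/n$. Thus $\mu_4\geq3/(n(n+2))$.

For $p=6$ let $P$ be the projection onto the row space of $B_1$. It has rank at
most $n$ and $B_1P=B_1$, so
\[
\mu_4=\scal{B_3}{B_1}_{\HS}=\scal{B_3P}{B_1}_{\HS}\leq\|B_3P\|_{\HS}\sqrt{\mu_2}.
\]
For $y=n\mu_2\geq1$ we have $(1+2y)^2-9y=(4y-1)(y-1)\geq0$. Hence, by
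\eqref{eq:four},
\[
\|B_3P\|_{\HS}^2\geq\frac{\mu_4^2}{\mu_2}\geq\frac{(1+2y)^2}{y\,n(n+2)^2}
\geq\frac9{n(n+2)^2}.
\]
We may therefore use Lemma \ref{lem:sing} with $r=n$, $d=d_3$ and
$\beta=3/(n(n+2))$, which lies in $[1/d_3,1/n]$. Since $d_3-n=n(n-1)(n+4)/6$,
this gives
\[
\mu_6\geq\frac9{n(n+2)^2}+\frac{6(n-1)}{n(n+2)^2(n+4)}=\frac{15}{n(n+2)(n+4)}.
\]

(b) Let $f(y)=y^{p/2}$ and $y_0=1/(n+2)$. Define
\[
h(y)=f(y_0)+f'(y_0)(y-y_0)+c(y-y_0)^2,
\]
with $c$ chosen so that $h(1)=1$. Then $f'(y_0)>0$, and $c\geq0$ by convexity of
$f$. By the remainder formula for Hermite interpolation, for each $y\in(0,1]$
there is $\zeta>0$ such that
\[
f(y)-h(y)=\tfrac16f'''(\zeta)(y-y_0)^2(y-1).
\]
Since $f'''\leq0$, it follows that $f\geq h$ on $[0,1]$. Using $\mu_2\geq1/n$ in
the first line below and \eqref{eq:four} in the second, we find
\begin{align*}
\E(a^2-y_0)&\geq\frac1n-\frac1{n+2}=\frac{1-y_0}{d_2},\\
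\E(a^2-y_0)^2&=\mu_4-\frac{2\mu_2}{n+2}+y_0^2
\geq\frac1{n(n+2)}+\frac1{(n+2)^2}=\frac{(1-y_0)^2}{d_2}.
\end{align*}
As $|a|\leq1$, we conclude that
\[
\E|a|^p\geq\E h(a^2)\geq f(y_0)+\frac{h(1)-f(y_0)}{d_2},
\]
which is the assertion.

(c) Let $Q_k$ be the Chebyshev polynomial of degree $k$ and put
$\theta=5^{5/6}/3$. We claim that
\begin{equation}\label{eq:cheb}
Q_k(z)^2\leq1+\tfrac14|\theta z|^{3k}\qquad\text{for all }z\in\R.
\end{equation}
For $|z|\leq1$ this is clear. If $|z|=\cosh u$ with $u\geq0$, then
$Q_k(z)^2=1+\sinh^2(ku)\leq1+e^{2ku}/4$. By the weighted AM--GM inequality,
\[
\cosh u=\frac56\cdot\frac{3e^u}5+\frac16\cdot3e^{-u}\geq\theta^{-1}e^{2u/3},
\]
and \eqref{eq:cheb} follows.

Let $R=\binom{n+k}k$ and choose $v>0$ with $\cosh^2(kv)=3R$. The polynomial
$h(z)=Q_k(z\cosh v)$ satisfies $h(1)^2=3R$. Thus \eqref{eq:trace} and
\eqref{eq:cheb} yield
\[
3\leq\E h(a)^2\leq1+\tfrac14(\theta\cosh v)^{3k}\,\E|a|^{3k}.
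\]
Put $\eta=4^{-1/k}$ and $\kappa=\theta^2/4=5^{5/3}/36<0.407$. The last inequality
and the bound $e^{2kv}\leq4\cosh^2(kv)=12R$ give
\begin{equation}\label{eq:raw}
\|a\|_{3k}^{-2}\leq\kappa\eta\,(e^{2v}+2+e^{-2v}),\qquad
\eta e^{2v}\leq(3R)^{1/k}.
\end{equation}

It remains to estimate these expressions. For $k\geq3$ we have
$k!\geq3(0.31(k+1))^k$. Indeed, for $k=3$ the right-hand side is less than $5.8$,
and passing from $k$ to $k+1$ multiplies it by at most $0.31e(k+1)<k+1$. Together
with $k!R=(n+1)\cdots(n+k)\leq(n+\frac{k+1}2)^k$, this shows that
\[
(3R)^{1/k}\leq\xi:=\frac n{0.31(k+1)}+\frac1{0.62}.
\]
The function $x+1/x$ increases on $[1,\infty)$, and $\eta/\xi\leq0.62$. So
\eqref{eq:raw} implies
\[
\|a\|_{3k}^{-2}\leq\kappa\Big(\xi+2\eta+\frac{\eta^2}\xi\Big)
\leq\kappa(\xi+2.62\,\eta).
\]
Next, $\eta\leq k/(k+\ln4)$, whence
\[
(k+1)(1-\eta)\geq\frac{(k+1)\ln4}{k+\ln4}\geq\frac{4\ln4}{3+\ln4}>1.25.
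\]
Since $2.62\cdot1.25>1/0.31$, we get $2.62\,\eta\leq2.62-1/(0.31(k+1))$. Finally,
\[
\|a\|_{3k}^{-2}\leq0.407\Big(\frac{n-1}{0.31(k+1)}+\frac1{0.62}+2.62\Big)
\leq\frac{1.32(n-1)}{k+1}+1.73,
\]
which proves (c).
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main}--\ref{thm:24}]
We use Lemma \ref{lem:red}(i) throughout. The upper bounds in Theorem
\ref{thm:hilbert}(ii) and Theorem \ref{thm:24} are parts (a) and (b) of
Proposition \ref{prop:key}. For the other two, note that $\|a\|_p^{-1}$ and
$H_{n,p}$ are nonincreasing in $p$.

By \eqref{eq:H} we have $H_{n,2m}^2=G_m/g_m$, where $G_m$ is the geometric mean
of $n,n+2,\ldots,n+2m-2$ and $g_m=((2m-1)!!)^{1/m}$. The sequence $G_m$ is
increasing. Superadditivity of the geometric mean and the AM--GM inequality give
\[
n-1+g_m\leq G_m\leq n+m-1.
\]
We have $g_1=1$, $g_2=\sqrt3$, $g_3=2.46\ldots$ and $g_5=3.93\ldots$. Also
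$g_m\leq(2m+1)/e$ for all $m$. This follows by induction from
$(1+1/x)^{x+1/2}\geq e$ with $x=m+1/2$.

We begin with Theorem \ref{thm:main}. If $l\in\{1,2,3\}$ and $2l\leq p\leq4g_l$,
then by (a)
\[
C_{n,p}^2\leq H_{n,2l}^2\leq\frac{n+l-1}{g_l}\leq\frac{4n}p+1.
\]
These three intervals cover $[2,9]$. If $p\geq9$, then (c) with
$k=\lfloor p/3\rfloor$ gives
\begin{equation}\label{eq:large}
C_{n,p}^2\leq\sqrt3+\frac{4(n-1)}{3(k+1)}\leq\sqrt3+\frac{4n}p.
\end{equation}

We turn to Theorem \ref{thm:hilbert}(iii). For $p\leq10$ choose
$(l,m)\in\{(1,2),(2,3),(3,5)\}$ with $2l\leq p\leq2m$. In each case
$g_m/g_l\leq\sqrt3$, so
\[
C_{n,p}^2\leq H_{n,2l}^2\leq\frac{g_m}{g_l}H_{n,2m}^2\leq\sqrt3\,H_{n,p}^2.
\]
For $p>10$ let $k=\lfloor p/3\rfloor\geq3$ and $m=\lceil p/2\rceil$. Then
$2m+1\leq3k+5$, and therefore
\[
\sqrt3\,H_{n,p}^2\geq\sqrt3\Big(1+\frac{n-1}{g_m}\Big)
\geq\sqrt3+\frac{\sqrt3\,e\,(n-1)}{3k+5}.
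\]
This is at least the middle term of \eqref{eq:large}, because
$\frac{4(3k+5)}{3(k+1)}\leq\frac{14}3<\sqrt3\,e$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main}--\ref{thm:24}]
We apply Lemma \ref{lem:red}(ii) to four choices of $V$.

First, $V=U$ gives $C_{n,p}\geq H_{n,p}$, which completes Theorem
\ref{thm:hilbert}(ii).

Second, let $V$ be uniform on $d$ vectors as in Theorem \ref{thm:24}. This gives
the equality stated there. Such vectors exist for $n=2,3,7,23$, see \cite{LS}.

Third, let $n$ be a power of $4$. Then $\R^n$ has $n/2+1$ orthonormal bases such
that vectors from different bases have scalar product $\pm n^{-1/2}$, see
\cite{CCKS}. If $V$ is uniform on their union, then
\[
\E|\scal V{V'}|^p=\frac{2+n^{2-p/2}}{n(n+2)}.
\]
For fixed $p\in[2,4)$ this is asymptotic to $n^{-p/2}$. Since also
$C_{n,p}\leq\sqrt n$ by Proposition \ref{prop:key}(a), we have
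$C_{n,p}/\sqrt n\to1$ along these $n$. On the other hand
$H_{n,p}/\sqrt n\to1/\|g\|_p$, where $g$ is a standard Gaussian variable. Hence
\[
C_{n,p}\sqrt{\frac p{n+p}}\to\sqrt p,\qquad\frac{C_{n,p}}{H_{n,p}}\to\|g\|_p.
\]
As $p\uparrow4$, these limits tend to $2$ and $3^{1/4}$. Both constants are
therefore optimal.

Fourth, suppose that $p$ is not an even integer. It is known that the uniform
measure $\sigma$ on $S^{n-1}$ then fails to minimize $\E|\scal V{V'}|^p$, see
\cite{BGMPV}. We recall the argument. Let
$I_j=\int_0^{2\pi}|\cos\phi|^p\cos(2j\phi)\,d\phi$. Integrating the derivative of
$|\cos\phi|^p\cos\phi\,\sin((2j+1)\phi)$ over a period gives
\[
(p+2j+2)I_{j+1}=(p-2j)I_j.
\]
Hence $I_k<0$ for $k=\lfloor p/2\rfloor+2$. The function
$Y(v)=\operatorname{Re}(v_1+iv_2)^{2k}$ is a spherical harmonic, so by the
Funk--Hecke theorem there is $\lambda\in\R$ such that
\[
\int|\scal uv|^pY(v)\,d\sigma(v)=\lambda Y(u)\qquad\text{for }u\in S^{n-1}.
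\]
Taking $u=e_1$ and using polar coordinates in the $(v_1,v_2)$-plane, we see that
$\lambda$ is a positive multiple of $I_k$. Since $|Y|\leq1$ and
$\int Y\,d\sigma=0$, we may let $V$ have density $1+Y$ with respect to $\sigma$.
Then
\[
\E|\scal V{V'}|^p=\E|U_1|^p+\lambda\int Y^2\,d\sigma<H_{n,p}^{-p},
\]
which proves Theorem \ref{thm:hilbert}(i).
\end{proof}

\section{Applications}\label{sec:app}

\subsection*{Summing norms}

The $p$-summing norm $\pi_p(S)$ of an operator $S\colon F_1\to F_2$ between real
Banach spaces is the least $\alpha$ such that
\[
\sum_j\|Sx_j\|^p\leq\alpha^p\sup_{\|x^*\|\leq1}\sum_j|x^*(x_j)|^p
\]
for all finite sequences $(x_j)$ in $F_1$, see \cite{DJT}. We write $\pi_p(F)$
for the $p$-summing norm of the identity of $F$. Gordon \cite{Go} showed that
$\pi_p(\ell_2^n)=H_{n,p}$.

As noted in \cite{LN}, the question about $C_{n,p}$ is a question about these
norms, since
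\begin{equation}\label{eq:pi}
C_{n,p}=\sup\{\pi_p(F)\colon\dim F=n\}.
\end{equation}
Indeed, $\pi_p(F)$ is the best constant in \eqref{eq:def} for finitely valued $X$
and $T$ the dual unit ball. Conversely, it suffices to test \eqref{eq:def} on
finitely valued $X$ and finite $T$. After adding arbitrarily short vectors to
$T$, the formula $\max_{t\in T}|\scal tx|$ defines a norm.

Thus for $n\geq2$ the space $\ell_2^n$ maximizes $\pi_4$ and $\pi_6$, but it does
not maximize $\pi_p$ for any $p>2$ which is not an even integer. For general
operators we get the following.

\begin{cor}
If $S$ is an operator of rank $n\geq1$ between real Banach spaces and $p\geq2$,
then
\[
\pi_p(S)\leq2\sqrt{\frac{n+p}p}\,\|S\|\qquad\text{and}\qquad
\pi_p(S)\leq3^{1/4}\pi_p(\ell_2^n)\|S\|.
\]
Both constants are optimal. For $p=4$ and $p=6$ one has
$\pi_p(S)\leq\pi_p(\ell_2^n)\|S\|$.
\end{cor}

\begin{proof}
Let $F$ be the range of $S$. Applying the definition of $\pi_p(F)$ to the vectors
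$Sx_j$ gives $\pi_p(S)\leq\pi_p(F)\|S\|\leq C_{n,p}\|S\|$. Now use Theorems
\ref{thm:main} and \ref{thm:hilbert}. By \eqref{eq:pi}, identity operators show
that the constants are optimal.
\end{proof}

\subsection*{Approximation of norms by polynomials}

Barvinok \cite{Ba1} approximated an arbitrary norm on $\R^n$, within the factor
$\binom{n+m-1}m^{1/(2m)}$, by the $2m$th root of a sum of squares of forms of
degree $m$. The next corollary lowers this factor for $m=2$ and $m=3$ in all
dimensions $n\geq2$, and also in the range $1\ll m\ll n$.

\begin{cor}
For every norm on $\R^n$ and every integer $m\geq1$ there is a finite sum $P$ of
$2m$th powers of linear forms such that
\[
P(x)^{1/(2m)}\leq\|x\|\leq K\,P(x)^{1/(2m)}\qquad\text{for all }x\in\R^n.
\]
Here $K=H_{n,2m}$ if $m\leq3$, and $K=(2n/m+\sqrt3)^{1/2}$ otherwise.
\end{cor}

\begin{proof}
Let $F=(\R^n,\|\cdot\|)$. By the Pietsch domination theorem
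\cite[Theorem 2.12]{DJT}, there is a probability measure $\nu$ on the dual unit
ball such that $P(x)=\int\scal tx^{2m}\,d\nu(t)$ satisfies
$\|x\|^{2m}\leq\pi_{2m}(F)^{2m}P(x)$. Clearly $P(x)\leq\|x\|^{2m}$. By
Carath\'eodory's theorem $\nu$ may be taken finitely supported. Finally,
$\pi_{2m}(F)\leq C_{n,2m}\leq K$.
\end{proof}

\section{Open Questions}\label{sec:open}

The remaining case of the question from \cite{LN} is whether $C_{n,p}=H_{n,p}$
for even $p\geq8$. We expect a positive answer. We can confirm it for spaces with
a complex structure, where the Hadamard power argument of \cite{LN}, carried out
over $\mathbb C$, turns out to lose nothing.

\begin{prop}
Let $F$ be a complex normed space of complex dimension $l$, regarded as a real
space of dimension $n=2l$. Then $\pi_{2m}(F)\leq\pi_{2m}(\ell_2^n)$ for every
integer $m\geq1$.
\end{prop}

\begin{proof}
Let $X$ be a finitely valued random vector in $F$. Repeat the proof of Lemma
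\ref{lem:red}(i) with complex norming functionals. The resulting matrix has
complex rank at most $l$, so the complex version of \eqref{eq:trace} gives
$\E|a|^{2m}\geq\binom{l+m-1}m^{-1}$. Hence
\[
\E\|X\|^{2m}\leq\binom{l+m-1}m\sup_\varphi\E|\varphi(X)|^{2m},
\]
where $\varphi$ runs over complex functionals of norm at most one. The real
functionals $\operatorname{Re}(e^{is}\varphi)$ also have norm at most one, and the
average of $(\operatorname{Re}e^{is}z)^{2m}$ over $s\in[0,2\pi]$ is
$4^{-m}\binom{2m}m|z|^{2m}$. Therefore, by \eqref{eq:H},
\[
\pi_{2m}(F)^{2m}\leq4^m\binom{2m}m^{-1}\binom{l+m-1}m=H_{n,2m}^{2m}.\qedhere
\]
\end{proof}

A related problem is whether $\sup_nC_{n,p}/H_{n,p}$ tends to $1$ as
$p\to\infty$. From \eqref{eq:raw} and Stirling's formula one gets
\[
\limsup_{p\to\infty}\,\limsup_{n\to\infty}\frac{C_{n,p}}{H_{n,p}}
\leq\sqrt{3\kappa}<1.11,
\]
whereas the binomial bound gives $\sqrt2$.

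One may also ask whether Lemma \ref{lem:red}(ii) is always sharp. This would mean
that $C_{n,p}^{-p}$ is the minimum of the $p$-frame energy $\E|\scal V{V'}|^p$ over
all laws on $S^{n-1}$. We have shown this for $p=2,4,6$ in all dimensions, and for
$2\leq p\leq4$ in dimensions $2$, $3$, $7$ and $23$. By Sidelnikov's inequality
\cite{Si}, the uniform measure minimizes the energy for every even $p$, so a
positive answer would also settle the first question of this section.

\end{document}
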